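\documentclass[10pt]{amsart}
\usepackage{amsmath, amssymb, amsfonts}
\swapnumbers

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\lk}[1]{\mathcal{#1}}
\newcommand{\HT}{\mathrm{HT}}
\newcommand{\HY}{\mathrm{HY}}
\newcommand{\CT}{\mathrm{CT}}
\newcommand{\CY}{\mathrm{CY}}
\newcommand{\KY}{\mathrm{KY}}
\newcommand{\Khr}{\widetilde{\mathrm{Kh}}}
\newcommand{\HFK}{\widehat{\mathrm{HFK}}}
\newcommand{\SFH}{\mathrm{SFH}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\pairing}[2]{\langle\,#1\,,\,#2\,\rangle}
\newenvironment{pf}[1][Proof]{\par\medskip\noindent{\bf #1:} }{\ $\Diamond$\par\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{defn}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}

\title{Totally Twisted Khovanov Homology of Non-split Links}
\author{Claude}
\date{Autonomous unpublished manuscript}

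\begin{document}
\maketitle

\section{Introduction}

A.~Champanerkar \& I.~Kofman, \cite{CK}, and S.~Wehrli, \cite{Weh}, showed that Khovanov homology is computed by a complex generated by the spanning trees of a Tait graph. Its differential has since been described as a sum over paths, \cite{BCD}. In \cite{Rob}, L.~Roberts found a spanning tree complex whose differential is given by a two-term formula. His main theorem is that its homology, $\HT(\lk{L})$, is an invariant of the oriented link $\lk{L}$. T.~Jaeger proved that for knots this is the $\delta$-graded, reduced, mod 2 Khovanov homology, \cite{Jae}, and A.~Manion lifted the construction to odd Khovanov homology, \cite{Man}.

For links, $\HT$ is a different and smaller invariant. It vanishes on split links, and Roberts's computations show that it is smaller than Khovanov homology for many non-split ones. Its rank is at least the determinant, but this says nothing about, for instance, boundary links or ribbon links. The closest result is due to R.~Lipshitz \& S.~Sarkar, \cite{LS}, building on M.~Hedden \& Y.~Ni, \cite{HN}. In the present language, they show that the twisted homology of a non-split link is non-zero when only two components carry weights. This gives $\HT\neq 0$ for non-split links with two components. It does not do so for three or more, since specializing the weights can enlarge the homology.

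In this paper we strengthen Roberts's theorem. We show that his complex is the constant term of a complex over a polynomial ring, with the same generators and an equally explicit differential, whose homotopy type is a link invariant. The homology of the new complex is finite dimensional, and this forces a dichotomy: for a link with $\ell$ components, $\HT$ is zero if the link is split, and has rank at least $2^{\ell-1}$ otherwise. The bound is sharp for every $\ell$. We also identify $\HT(\lk{L})$ as a growth rate of the ordinary Khovanov homology of knots, and determine all links for which it has rank at most three. Section \ref{sec:const} contains the construction and the statements. The remaining sections contain the proofs.

{\bf Acknowledgments:} Several ideas used here belong to others. The deformation by reversed saddles is that of J.~Batson \& C.~Seed, \cite{BS}, and our proof of its invariance follows the obstruction argument of E.~Gorsky \& M.~Hogancamp, \cite{GH}. Sliding weights through crossings is Jaeger's idea, \cite{Jae}, and the operator $\nu$ is A.~Shumakovitch's, \cite{Shu}. The algebraic inequality behind the bound $2^{\ell-1}$ is a recent theorem of K.~VandeBogert, \cite{Van}, which extends an argument of M.~Walker, \cite{Wal}. Twisted bands were used to study split links by J.~Wang, \cite{Wan}.

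\section{The construction}\label{sec:const}

\subsection{Preliminaries}
Let $\lk{L}$ be an oriented link in $S^3$ with $\ell=m+1$ components $K_0,\ldots,K_m$. Let $L$ be a diagram for it in $S^2$, with a marked point $p$ on $K_0$ and with $n_+$ positive crossings. We call $\lk{L}$ {\em split} if a sphere in its complement separates some of its components from the others. We write $\Khr$ for reduced Khovanov homology over $\F_2$.

Let $\F_L$ be the field of rational functions over $\F_2$ in variables $x_f$, one for each face $f$ of $L$. Fix a face $f_0$ next to $p$. A mod 2 cycle $z$ in the projection of $L$ bounds a unique set of faces not containing $f_0$, and we let $[z]$ be the sum of their variables. In particular, each $[K_j]$ is defined.

For a set $S$ of crossings, $L_S$ is the diagram with the $1$-resolution at the crossings in $S$ and the $0$-resolution at the others. The circle through $p$ is the {\em marked} circle. We write $S^c$ for the symmetric difference of $S$ and $\{c\}$, and $S^{cc'}$ for $(S^c)^{c'}$. Let $O(L)$ be the set of those $T$ for which $L_T$ is a single circle. For a connected diagram, these are the spanning trees of a Tait graph. If $T\in O(L)$, then $L_{T^c}$ has two circles, and $C(T,c)$ denotes the unmarked one. If $c\ne c'$ and $T'=T^{cc'}$ is also in $O(L)$, we write $T'\sim T$ and put
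$$
\pairing{T}{T'}=\frac{1}{[C(T,c)]}+\frac{1}{[C(T,c')]}.
$$
Roberts's complex $\CT(L)$ has basis $O(L)$ over $\F_L$, grading $\delta(T)=|T|$, and differential
$$
\partial T=\sum_{T'\sim T,\ T'\supset T}\pairing{T}{T'}\,T'.
$$
Its homology, with the grading shifted by $-n_+$, is $\HT(\lk{L})$.

\subsection{The deformed spanning tree complex}
Take a variable $y_j$ of degree $2$ for each component. For a field $k$ of characteristic $2$, let $R_k\subset k[y_0,\ldots,y_m]$ be the subring generated by the sums $y_i+y_j$. Setting $y_0=0$ identifies $R_k$ with $k[y_1,\ldots,y_m]$. If $c$ is a crossing of $K_i$ with $K_j$, put $\beta_c=y_i+y_j$. Thus $\beta_c=0$ at a self-crossing.

\begin{defn}
$\CY(L)$ is the free $R_{\F_L}$-module with basis $O(L)$, equipped with the map
\begin{equation}\label{eqn:diff}
\partial^y T=\Big(\sum_{c}\frac{\beta_c}{[C(T,c)]}\Big)T+\sum_{T'\sim T}\Big(\prod_{c\in T\setminus T'}\beta_c\Big)\pairing{T}{T'}\,T'.
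\end{equation}
\end{defn}

This map raises $\delta$ by $2$, and setting all $y_j=0$ turns it into $\partial$.

{\bf Example:} The two crossing diagram of the Hopf link has two trees, $T=\{c_1\}$ and $T'=\{c_2\}$, and $\partial=0$. Let $x$ and $x'$ be the variables of the faces not adjacent to $p$, and let $\lambda=1/x+1/x'$. Then $\partial^yT=\partial^yT'=\lambda y_1(T+T')$, so the homology of $\CY$ is one dimensional. Changing a crossing gives the unlink, with trees $T=\emptyset$ and $T'=\{c_1,c_2\}$. Now $\partial^yT=\lambda(y_1T+T')$ and $\partial^yT'=y_1\partial^yT$, and the homology is zero.

\subsection{Invariance}
Let $k_0$ be the field of fractions of $\F_2[t_0,\ldots,t_m]/(t_0+\cdots+t_m)$. It depends only on the set of components. Each marked diagram gives an embedding $k_0\to\F_L$, sending $t_j$ to $[K_j]$ for $j\geq1$.

\begin{theorem}\label{thm:invariance}
The map $\partial^y$ is a differential. Moreover:
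\begin{enumerate}
\item There is a complex over $R_{k_0}$, whose graded homotopy type depends only on the oriented link $\lk{L}$, and whose extension to $R_{\F_L}$ is homotopy equivalent to $\CY(L)[-n_+]$ for every marked diagram $L$.
\item Its homology $\HY(\lk{L})$ is finite dimensional over $k_0$, and is zero exactly when $\HT(\lk{L})$ is zero.
\item $\big|\sum_j (\sqrt{-1})^{\,j}\dim \HY_j(\lk{L})\big|=\det(\lk{L})/2^{\ell-1}$.
\end{enumerate}
\end{theorem}

Setting $y=0$ in (1) recovers the main theorem of \cite{Rob}.

\subsection{Properties}
Our principal result is the following.

\begin{theorem}\label{thm:rank}
Let $\lk{L}$ be a link with $\ell$ components. If $\lk{L}$ is split, then $\HT(\lk{L})=0$. If it is not, then
$$
\rk\HT(\lk{L})\ \geq\ 2^{\ell-1}.
$$
Equality is attained for every $\ell$.
\end{theorem}

When $\det(\lk{L})\ne0$, the inequality also follows from the divisibility of the determinant by $2^{\ell-1}$. The theorem says that it persists when the determinant vanishes. We can also describe the links of small rank.

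\begin{theorem}\label{thm:small}
$\HT(\lk{L})$ has rank $1$, $2$ or $3$ if and only if $\lk{L}$ is, respectively, the unknot, a Hopf link or a trefoil.
\end{theorem}

For knots this is a consequence of \cite{Jae}, \cite{KM} and \cite{BaS}. The case of rank $2$ does not follow from the detection of Hopf links by Khovanov homology, \cite{BSX}, since $\HT$ may be the smaller of the two theories.

\subsection{Relationship with Khovanov homology}
Attach $m$ disjoint bands to $\lk{L}$ so that the result is a knot. For positive integers $n=(n_1,\ldots,n_m)$, let $K(n)$ be the knot obtained by adding $n_i$ half twists to the $i^{th}$ band, with the handedness fixed in section \ref{sec:bands}.

\begin{theorem}\label{thm:growth}
For any choice of bands,
$$
\frac{\dim\Khr(K(n))}{n_1\cdots n_m}=\rk\HT(\lk{L})+O\Big(\frac1{n_1}+\cdots+\frac1{n_m}\Big).
$$
The same holds in each $\delta$-grading, after an overall shift depending on $n$.
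\end{theorem}

Theorem \ref{thm:rank} extends to arbitrary weights. Let $k$ be a field of characteristic $2$, and let $t\in k^{\ell}$ satisfy $t_0+\cdots+t_m=0$. Let $H(\lk{L};t)$ be the homology of the reduced Khovanov complex over $k$ with the differential $d+\sum t_jX_j$, where $X_j$ is the action of a point on $K_j$. The cases $t=0$ and $t$ generic are Khovanov homology and $\HT$.

\begin{theorem}\label{thm:weights}
If a sphere in the complement of $\lk{L}$ splits off a sublink on which the $t_j$ have non-zero sum, then $H(\lk{L};t)=0$. Otherwise $\dim H(\lk{L};t)\geq 2^{\ell-1}$.
\end{theorem}

\begin{cor}\label{cor:module}
Let $p,q\in\lk{L}$ be points which no sphere in the complement separates. Regard $\Khr(\lk{L})$, reduced at $p$, as a module over $\F_2[X]/(X^2)$ using $q$. Then it has at least $2^{\ell-1}$ summands isomorphic to $\F_2$.
\end{cor}

Theorem 1 of \cite{LS} is the statement that there is at least one such summand.

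\subsection{Computations}\label{sec:examples}
A connected sum of $\ell-1$ Hopf links has rank $2^{\ell-1}$, by the connected sum formula of \cite{Rob}. The link $L8_n8$ has four components and determinant zero, and Roberts computed its rank to be $8$. So the bound is also attained with vanishing determinant.

Let $\lk{L}_j$ be the closure of the $2$-braid $\sigma^j$, $j\geq 0$, together with its axis. The two resolutions of a crossing of the braid give $\lk{L}_{j-1}$ and a split link. By the skein exact sequence of \cite{Rob}, every $\lk{L}_j$ has the same rank as $\lk{L}_0$, which is $4$. For even $j$ these links have three components. Taking connected sums with Hopf links, we find infinitely many links attaining the bound for each $\ell\geq3$. Theorem \ref{thm:small} classifies the cases of equality for $\ell\leq 2$. We have not classified them for $\ell\geq 3$.

\section{The deformed twisted complex}\label{sec:twisted}

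Fix a field $k$ of characteristic $2$ and write $R=R_k$. The unreduced Khovanov module is
$$
U(L)=\bigoplus_S k[X_C\mid C\text{ a circle of }L_S]/(X_C^2).
$$
A saddle which merges $C$ and $C'$ acts by identifying $X_C$ with $X_{C'}$. A saddle which splits a circle into $C$ and $C'$ acts by renaming its variable $X_C$ and then multiplying by $X_C+X_{C'}$. Let $d_c$ be the saddle at $c$ on the summands with $c\notin S$, and let $h_c$ be the saddle at $c$ on the summands with $c\in S$. Both are zero on the other summands. The Khovanov differential is $d=\sum d_c$. For an edge $e$ of $L$, let $X_e$ be multiplication by the variable of the circle containing $e$.

All of these operators have square zero. Any two of them commute, except for $d_c$ and $h_c$. If $e$ and $e'$ are opposite edges at $c$, on either strand, then
\begin{equation}\label{eqn:relations}
d_ch_c+h_cd_c=X_e+X_{e'},\qquad h_c(X_e+X_{e'})=0.
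\end{equation}
Indeed, $e$ and $e'$ lie on different arcs in both resolutions of $c$. If the arcs lie on circles $C\ne C'$, then merging and splitting again multiplies by $X_C+X_{C'}$, and the merge kills this factor. If they lie on one circle, then splitting and merging again gives zero, and $X_e=X_{e'}$.

Choose weights $w_e\in k$ on the edges, and let $t_j$ be the total weight on $K_j$. On $U(L)\otimes_k R$ define
$$
D=d+\sum_e w_eX_e+\sum_c\beta_ch_c .
$$
By \eqref{eqn:relations}, $D^2$ is the sum, over all passages of a component $K_j$ through a crossing, of $y_j(X_e+X_{e'})$, where $e$ and $e'$ are the edges before and after the crossing. Each edge occurs twice, so $D^2=0$.

Give a monomial of degree $a$ on a resolution $L_S$ with $b+1$ circles the grading $\delta=|S|-b+2a-n_+$. Then $d_c$ and $X_e$ have degree $2$ and $h_c$ has degree $0$, so $D$ has degree $2$.

\begin{defn}
$\KY(L;t)$ is the quotient of $(U(L)\otimes R,D)$ by the image of $X_p$.
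\end{defn}

The weight on the marked edge does not affect the quotient, so we always assume that $\sum t_j=0$. The next two lemmas justify the notation.

\begin{lemma}\label{lem:slide}
Up to graded isomorphism, $(U(L)\otimes R,D)$ and $\KY(L;t)$ depend on the weights only through $t$.
\end{lemma}

\begin{pf}
For $a\in k$, the map $1+ah_c$ is an involution which preserves $\delta$ and commutes with $X_p$. By \eqref{eqn:relations} we have $h_cDh_c=h_cd_ch_c=0$, and so
$$
(1+ah_c)D(1+ah_c)=D+a(X_e+X_{e'}).
$$
This moves the weight $a$ through the crossing $c$. Such moves relate any two systems of weights with the same totals.
\end{pf}

In particular, the homology of $\KY(L;t)/(y)$ is $H(\lk{L};t)$.

Let $\nu=\sum_C\partial/\partial X_C$. It has square zero, commutes with both kinds of saddle, and satisfies $\nu X_e+X_e\nu=1$. Hence
\begin{equation}\label{eqn:nu}
D\nu+\nu D=\sum_e w_e.
\end{equation}

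\begin{lemma}\label{lem:marked}
$\KY(L;t)$ does not depend on the marked point, up to graded isomorphism. The unreduced complex is the direct sum of two copies of it, up to a shift.
\end{lemma}

\begin{pf}
Since the total weight is zero, $\ker\nu$ is a subcomplex, and its definition does not involve $p$. The relation $\nu X_p+X_p\nu=1$ shows that the unreduced complex is $\ker\nu\oplus\operatorname{im}X_p$, and that $X_p$ maps the first summand isomorphically onto the second. So $\KY(L;t)\cong\ker\nu$.
\end{pf}

\begin{lemma}\label{lem:split}
If $L=L'\sqcup L''$ is a disjoint union of diagrams, and the total weight on $L''$ is non-zero, then $\KY(L;t)$ is contractible.
\end{lemma}

\begin{pf}
The total weight on $L'$ is also non-zero, so we may assume $p\in L'$. Let $\nu''$ be the part of $\nu$ coming from circles of $L''$. It commutes with $X_p$. As in \eqref{eqn:nu}, $D\nu''+\nu''D$ is the total weight on $L''$, which is a unit.
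\end{pf}

\section{Preliminaries on free complexes}

A {\em free complex} will mean a finitely generated graded free module $F$ over $R=k[y_1,\ldots,y_m]$, with an $R$-linear differential $D$ of degree $2$. We write $r(F)=\dim_k H(F/(y))$.

We use Gaussian elimination in the form given in \cite{Rob}. Suppose that $F=M_1\oplus M_2\oplus M_3$, that $D$ has components $D_{ij}:M_j\to M_i$, and that $D_{32}$ is invertible. Then $F$ is homotopy equivalent to $M_1$ with the differential
\begin{equation}\label{eqn:gauss}
D_{11}+D_{12}D_{32}^{-1}D_{31}.
\end{equation}

\begin{lemma}\label{lem:minimal}
Let $F$ be a free complex and let $r=r(F)$.
\begin{enumerate}
\item $F$ is homotopy equivalent to a free complex with a homogeneous basis $e_1,\ldots,e_r$ such that each $De_i$ lies in the span of $e_1,\ldots,e_{i-1}$.
\item $H(F)=0$ if and only if $r=0$.
\item A chain map of free complexes which is a quasi-isomorphism modulo $(y)$ is a homotopy equivalence.
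\end{enumerate}
\end{lemma}

\begin{pf}
Cancel non-zero constant entries of $D$ until none remain. The resulting complex has rank $r$. Its linear part $\sum y_j\xi_j$ has square zero, so the $\xi_j$ commute and have square zero. They preserve the degree of the generators, and can be made simultaneously strictly triangular in each degree. The terms of higher order in $y$ lower the degree of the generators. Ordering the basis by increasing degree proves (1).

If $r=0$ then $F$ is contractible by (1). If $H(F)=0$, then the long exact sequences for multiplication by $y_1,\ldots,y_m$ in turn give $r=0$. This proves (2). For (3), apply (1) to the mapping cone.
\end{pf}

The following is the case that we need of the main theorem of \cite{Van}. We include a proof by the method of that paper.

\begin{theorem}[VandeBogert]\label{thm:total}
If $F$ is a free complex and $0<\dim_kH(F)<\infty$, then $r(F)\geq2^m$.
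\end{theorem}

\begin{pf}
Put $h=\dim H(F)$ and $r=r(F)$, and take $F$ as in Lemma \ref{lem:minimal}(1). Filtering the first factor of $F\otimes_RF$ by the basis gives $\dim H(F\otimes_RF)\leq rh$. Let $\tau$ exchange the factors, let $u$ be a variable of degree $2$, and consider
$$
B=(F\otimes_RF)[u],\qquad \mathcal{D}=D\otimes1+1\otimes D+u(1+\tau).
$$
Then $H(B)/uH(B)$ injects into $H(F\otimes_RF)$, and the grading of $H(B)$ is bounded below. So $H(B)$ is generated over $k[u]$ by at most $rh$ elements. Writing $\mathcal{T}(F)=B[u^{-1}]$, we conclude that $H(\mathcal{T}(F))$ has rank at most $rh$ over $k[u^{\pm1}]$. We will show that this rank is $2^mh$.

For an $R$-module $M$, let $M^\sharp=R[u^{\pm1}]\otimes_RM$, where $R$ acts on the first factor through $a\mapsto a^2$. This functor is exact, because $R$ is free over its subring of squares. Since $k^\sharp=R[u^{\pm1}]/(y_1^2,\ldots,y_m^2)$, the module $H(F)^\sharp$ has rank $2^mh$ over $k[u^{\pm1}]$.

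If $x\in F$ is a cycle, so is $x\otimes x$. For cycles $x,x'$ and any $z\in F$,
$$
x\otimes x'+x'\otimes x=\mathcal{D}(u^{-1}x\otimes x'),\qquad Dz\otimes Dz=\mathcal{D}(u\,z\otimes z+z\otimes Dz).
$$
So $[x]\mapsto[x\otimes x]$ is well defined and additive, and induces an $R[u^{\pm1}]$-linear map $\phi_F:H(F)^\sharp\to H(\mathcal{T}(F))$. We prove that $\phi_F$ is an isomorphism for every $F$ with a triangular basis, by induction on the size of the basis.

Let $e$ be the last basis element, $F'$ the span of the others, and $z=De$. In $\mathcal{T}(F)/\mathcal{T}(F')$, the subcomplex generated by $F'\otimes e$ and $e\otimes F'$ is contractible. A contraction is given by $e\otimes x\mapsto u^{-1}x\otimes e$ and $x\otimes e\mapsto0$. So the coefficient of $e\otimes e$ identifies the homology of $\mathcal{T}(F)/\mathcal{T}(F')$ with $R[u^{\pm1}]$. Since
$$
\mathcal{D}(e\otimes e+u^{-1}e\otimes z)=u^{-1}z\otimes z,
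$$
the connecting map sends $1$ to $u^{-1}[z\otimes z]$. The connecting map for $F'\subset F$ sends $1$ to $[z]$. Also, if $x$ has $e$-coefficient $a$, then $x\otimes x$ has $e\otimes e$-coefficient $a^2$. Hence $\phi_{F'}$, $\phi_F$ and the identification $R^\sharp=R[u^{\pm1}]$ give a map between the two long exact sequences, once one connecting map is multiplied by the unit $u$. The five lemma completes the induction. Thus $2^mh\leq rh$.
\end{pf}

\section{Invariance}

\begin{prop}\label{prop:invariance}
The graded homotopy type of $\KY(L;t)$ over $R$ depends only on the oriented link and the weights $t_j$ of its components.
\end{prop}

\begin{pf}
Consider a Reidemeister move in a disc. By Lemmas \ref{lem:slide} and \ref{lem:marked}, we may place the weights and the marked point outside the disc. Let $A$ and $B$ be the complexes of the two tangles in Bar-Natan's category of dotted cobordisms over $k$, and let $f_0:A\to B$ be a graded homotopy equivalence, \cite{Bar}.

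The complex $\operatorname{Hom}(A,B)$ has homology only in homological degree $0$. For the first two moves this holds because one of the tangles has no crossings. For the third move both tangles are braids. Stacking with the inverse braid is an equivalence of the homotopy category, and it identifies the homology of $\operatorname{Hom}(A,B)$ with the endomorphisms of the trivial braid.

Define $D_A=d+\sum\beta_ch_c$ on $A\otimes R$, using the crossings in the disc, and define $D_B$ similarly. The first relation in \eqref{eqn:relations} holds for dotted cobordisms by neck cutting. Hence $D_A^2$ and $D_B^2$ are both equal to $W=\sum_by_{j(b)}X_b$, where $b$ runs over the endpoints of the tangle and $K_{j(b)}$ contains $b$. Note that $W$ commutes with every morphism.

We extend $f_0$ to a homogeneous map $f=\sum_\alpha y^\alpha f_\alpha$ satisfying $D_Bf=fD_A$, where $f_\alpha$ has homological degree $-2|\alpha|$. Suppose that $E=D_Bf+fD_A$ has no terms of order less than $s$ in $y$, where $s\geq1$. We have $D_BE+ED_A=Wf+fW=0$. So the coefficients of order $s$ in $E$ are cycles in $\operatorname{Hom}(A,B)$ of homological degree $1-2s<0$. They are therefore boundaries, and can be removed by adding terms of order $s$ to $f$. The process stops because $A$ and $B$ are bounded.

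Gluing $f$ to the identity outside the disc gives a graded chain map between the complexes $\KY$. Modulo $(y)$ it is induced by $f_0$. The homotopy inverse of $f_0$ and the homotopies commute with the dots outside the disc, so this map is a homotopy equivalence modulo $(y)$. Lemma \ref{lem:minimal}(3) finishes the proof.
\end{pf}

We write $\KY(\lk{L})$ for this homotopy type when $k=k_0$ and the $t_j$ are the generators of $k_0$. This is the complex in Theorem \ref{thm:invariance}.

\section{The spanning tree deformation}

\begin{prop}\label{prop:tree}
$\partial^y$ is a differential, and $\CY(L)[-n_+]$ is homotopy equivalent to $\KY(\lk{L})\otimes_{k_0}\F_L$.
\end{prop}

\begin{pf}
The map $z\mapsto[z]$ is linear and injective on mod 2 cycles. Extend it linearly to all $1$-chains, and let $w_e\in\F_L$ be its value on the edge $e$. Then adjust the weight of the marked edge so that the total weight is zero. Each unmarked circle $C$ has total weight $[C]$. For $j\geq1$ we have $t_j=[K_j]$, and these are independent linear forms. By Lemma \ref{lem:slide}, the complex $\KY(L;t)$ with these weights is $\KY(\lk{L})\otimes\F_L$. Its differential is $D=V+N$, where $V=\sum[C]X_C$ is a sum over unmarked circles, and $N=d+\sum\beta_ch_c$.

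Choose an unmarked circle $C_S$ in each disconnected resolution. Let $M_1$ be spanned by the connected resolutions. Let $M_2$ and $M_3$ be spanned by the monomials on disconnected resolutions which, respectively, do not and do contain $X_{C_S}$. Then $D_{11}=0$ and $D_{32}=V_0+N_{32}$, where $V_0$ is the isomorphism given by multiplication by $[C_S]X_{C_S}$.

For a monomial of degree $a$ on a resolution with $b$ unmarked circles, put $\mu=b-2a$. Every saddle lowers $\mu$ by $1$, and $V_0^{-1}$ raises it by $2$. So $V_0^{-1}N_{32}$ raises $\mu$ by $1$ and is nilpotent. Hence $D_{32}$ is invertible, and the differential \eqref{eqn:gauss} is
$$
\sum_{i\geq0}N_{12}\,(V_0^{-1}N_{32})^i\,V_0^{-1}N_{31}.
$$
The $i^{th}$ term raises $\mu$ by $i$. Since $\mu=0$ on $M_1$, only the term $i=0$ survives.

Put $\alpha(S,c)=\beta_c$ if $c\in S$, and $\alpha(S,c)=1$ otherwise. The map $N_{31}$ sends $T$ to the sum of the elements $\alpha(T,c)X_{C(T,c)}$ on the resolutions $T^c$. Next, $V_0^{-1}$ replaces $X_{C(T,c)}$ by $1/[C(T,c)]$. Finally, $N_{12}$ merges the two circles. The result is
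$$
T\longmapsto\sum_{c,c'\,:\ T^{cc'}\in O(L)}\frac{\alpha(T,c)\,\alpha(T^c,c')}{[C(T,c)]}\;T^{cc'}.
$$
For $c'=c$ the numerator is $\beta_c$. For $c'\neq c$ it is the product of the $\beta$'s over $T\setminus T^{cc'}$, and the two orders of $c$ and $c'$ add up to give $\pairing{T}{T^{cc'}}$. This is \eqref{eqn:diff}.
\end{pf}

Setting $y=0$, we see that $\HT(\lk{L})$ is $H(\lk{L};t)$ for generic $t$, and that
\begin{equation}\label{eqn:r}
\rk\HT(\lk{L})=r(\KY(\lk{L})).
\end{equation}

\begin{pf}[Proof of theorem \ref{thm:invariance}]
Part (1) is Propositions \ref{prop:invariance} and \ref{prop:tree}.

For (2), let $L'$ be obtained from $L$ by changing a crossing $c$. The two complexes have the same underlying module. Let $s$ and $s'$ be the saddles $d_c$ and $h_c$ of $L$. The contribution of $c$ to the differential is $s+\beta_cs'$ for $L$, and $\beta_cs+s'$ for $L'$. So multiplying the summands with $c\in S$ by $\beta_c$ defines a chain map $\KY(L;t)\to\KY(L';t)$. Multiplying the other summands by $\beta_c$ defines a chain map in the opposite direction. The composite is $\beta_c$.

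Let $J\subset\{1,\ldots,m\}$ be non-empty. Let $\Pi_J$ be the product of the $\beta_c$ over the crossings at which a component in $J$ passes under a component not in $J$. Changing these crossings splits off the components in $J$, whose total weight $\sum_{j\in J}t_j$ is non-zero in $k_0$. By Proposition \ref{prop:invariance} and Lemma \ref{lem:split}, multiplication by $\Pi_J$ factors through a contractible complex. So $\Pi_J$ annihilates $\HY(\lk{L})$.

Set $y_0=0$, and let $\eta\neq0$ be a point of affine $m$-space over the algebraic closure of $k_0$. For $J=\{j\mid\eta_j\neq0\}$ we have $\Pi_J(\eta)\neq0$. Thus the finitely generated module $\HY(\lk{L})$ is supported at the origin, and is finite dimensional. The rest of (2) follows from \eqref{eqn:r} and Lemma \ref{lem:minimal}(2).

For (3), note that each $y_j$ has the same degree as the differential. So each time we divide by one of $y_1,\ldots,y_m$, the long exact sequence shows that the Euler characteristic doubles. After $m$ steps we reach the Euler characteristic of $\HT(\lk{L})$, whose modulus is $\det(\lk{L})$ by \cite{Rob}.
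\end{pf}

Combining part (2) with Theorem \ref{thm:total} and \eqref{eqn:r} gives

\begin{cor}\label{cor:gap}
If $\HT(\lk{L})\neq0$, then $\rk\HT(\lk{L})\geq2^{\ell-1}$.
\end{cor}

\section{Twisting bands}\label{sec:bands}

\begin{pf}[Proof of theorem \ref{thm:growth}]
Choose a diagram for the banded knot in which a short piece of each band appears as a trivial $2$-braid $\mathbf{1}$. Replacing each of these by the cup-cap tangle $\mathbf{e}$ gives a diagram $L$ for $\lk{L}$. Let $\sigma$ be the crossing whose $0$-resolution is $\mathbf{1}$. We form $K(n)$ by inserting $\sigma^{n_i}$ in the $i^{th}$ band. Over $\F_2$, the complex of $\sigma^{n_i}$ is homotopy equivalent to
$$
\mathbf{1}\longrightarrow\mathbf{e}\xrightarrow{X_{a_i}+X_{b_i}}\mathbf{e}\xrightarrow{X_{a_i}+X_{b_i}}\cdots\xrightarrow{X_{a_i}+X_{b_i}}\mathbf{e},
$$
where $a_i$ and $b_i$ lie on the two arcs of $\mathbf{e}$; see \cite[\S6.2]{Kho}. There are $n_i$ copies of $\mathbf{e}$, all with the same $\delta$-shift.

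Put $N=n_1\cdots n_m$, $\epsilon=\sum1/n_i$ and $Q=\F_2[s_1,\ldots,s_m]/(s_1^{n_1},\ldots,s_m^{n_m})$. Insert these complexes into the diagram. The terms in which every band is replaced by $\mathbf{e}$ form a subcomplex of codimension $O(\epsilon N)$. This subcomplex is the reduced Khovanov module of $L$ tensored with $Q$, with the differential
$$
A=d+\sum_is_i(X_{a_i}+X_{b_i}).
$$
Regard $A$ as a matrix over $\F_2[s]$. It is a twisted differential in which $t_j$ is the sum of the $s_i$ over the bands ending on $K_j$. The bands join the components in a tree, so $t_1,\ldots,t_m$ are independent linear forms. By Lemma \ref{lem:slide}, $A$ computes $\HT(\lk{L})$ over $\F_2(s)$.

It remains to show that if a polynomial matrix has rank $\rho$ over $\F_2(s)$, then its reduction over $Q$ has rank $\rho N+O(\epsilon N)$ over $\F_2$. We then apply this to $A$ in each grading.

Let $g\neq 0$ be a polynomial with leading monomial $s^a$. The products $gs^b$ with $a_i+b_i<n_i$ for all $i$ have distinct leading monomials in $Q$. So multiplication by $g$ on $Q$ has a kernel of dimension $O(\epsilon N)$. Using the adjugate, the same is true of any square matrix with non-zero determinant. Multiplying on both sides by such matrices, we can make any matrix of rank $\rho$ diagonal with $\rho$ non-zero entries. This changes the rank over $\F_2$ by $O(\epsilon N)$, and the claim follows.
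\end{pf}

\section{Non-vanishing}

To show that $\HT(\lk{L})\ne0$, we will find bands for which the growth in Theorem \ref{thm:growth} is visible in knot Floer homology. For a Seifert surface $\Sigma$, possibly disconnected, let $S^3(\Sigma)$ be the complementary sutured manifold. A decomposing surface is {\em good} if it has no closed components and every component of its boundary meets both $R_+$ and $R_-$. We use the following results.

\begin{enumerate}
\item[(a)] A connected, taut, balanced sutured manifold can be decomposed to a product along a sequence of connected, non-separating, well groomed surfaces with non-empty boundary. This is D.~Gabai's hierarchy \cite[Theorem 4.2]{Gab}, which is built from the homologically non-trivial surfaces of \cite[Theorem 3.13]{Gab}. By \cite[Lemma 4.5]{Ju1}, each surface can be isotoped to a good one without changing the result of the decomposition.
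\item[(b)] If a balanced sutured manifold $M$ decomposes to $M'$ along a good surface, then $\SFH(M')$ is a direct summand of $\SFH(M)$, \cite[Theorem 1.3]{Ju1}.
\item[(c)] If $\Sigma$ is a Seifert surface of genus $g$ for a knot $K$, then $\SFH(S^3(\Sigma))\cong\HFK(K,g)$, \cite[Theorem 1.5]{Ju1}.
\item[(d)] If $A_n$ is an unknotted annulus with $n\geq1$ full twists of either handedness, then $\SFH(S^3(A_n))\cong\Z^n$, \cite[Proposition 9.1]{Ju2}.
\item[(e)] For a knot $K$, the rank of reduced Khovanov homology over $\mathbb{Q}$ is at least the rank of $\HFK(K)$, \cite{Dow}. Hence $\dim\Khr(K)\geq\rk\HFK(K)$.
\end{enumerate}

\begin{prop}\label{prop:bands}
Let $\lk{L}$ be non-split with $m\geq1$, and let $\Sigma$ be a Seifert surface for it of maximal Euler characteristic, with no closed components. Then one can attach $m$ bands to $\Sigma$ so that the surface $\Sigma(n)$, obtained by adding $n_i$ full twists to the $i^{th}$ band, is a Seifert surface for a knot $K(2n)$ and
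$$
\rk\HFK\big(K(2n),\,g(\Sigma(n))\big)\geq n_1\cdots n_m.
$$
\end{prop}

\begin{pf}
The manifold $M_0=S^3(\Sigma)$ is connected and balanced. It is taut, because $\lk{L}$ is non-split and $\chi(\Sigma)$ is maximal. By (a) there are decompositions
$$
M_0\stackrel{S_1}{\rightsquigarrow}M_1\stackrel{S_2}{\rightsquigarrow}\cdots\stackrel{S_q}{\rightsquigarrow}M_q=P\times[-1,1]
$$
along good, non-separating surfaces. So $P$ is connected. A good surface crosses the sutures in finitely many points. Hence, for each $j$, some interval $I_j$ of the suture of $M_0$ corresponding to $K_j$ survives as part of the suture $\partial P\times\{0\}$ of $M_q$.

Since $P$ is connected, there are disjoint arcs $\alpha_1,\ldots,\alpha_m$ in $P\times\{0\}$, with $\alpha_j$ joining $I_0$ to $I_j$. These are properly embedded in every $M_i$, have their ends on the sutures, and miss every $S_i$. Attach bands to $\Sigma$ along them, compatibly with its orientation. The boundary of the resulting surface is a knot.

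Let $M_i(n)$ be obtained from $M_i$ by drilling out the arcs and joining the sutures along the twisted bands. Each $M_i(n)$ is balanced, and $M_0(n)=S^3(\Sigma(n))$. The surface $S_i$ is still good in $M_{i-1}(n)$, and decomposes it to $M_i(n)$.

Now decompose $M_q(n)$ along the product discs lying over two parallel copies of each $\alpha_j$, one on either side. What results is a product sutured manifold together with $m$ further pieces. The $j^{th}$ piece is a ball with one suture, modified by a twisted band along an unknotted arc. With a suitable initial framing of the band, it is $S^3(A_{n_j})$. By (d), the sutured Floer homology of this disjoint union has rank $n_1\cdots n_m$. The proposition now follows from (b) and (c).
\end{pf}

\begin{pf}[Proof of theorem \ref{thm:rank}]
A split link has a disconnected diagram, for which $O(L)$ is empty. So its homology vanishes. For a knot the Euler characteristic is odd, so the rank is at least $1$. Suppose that $\lk{L}$ is non-split and $m\geq 1$. By Proposition \ref{prop:bands} and (e), $\dim\Khr(K(2n))\geq n_1\cdots n_m$. Theorem \ref{thm:growth} then gives $\rk\HT(\lk{L})\geq2^{-m}>0$, and Corollary \ref{cor:gap} gives $\rk\HT(\lk{L})\geq 2^{\ell-1}$. Links attaining the bound were given in section \ref{sec:examples}.
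\end{pf}

\begin{pf}[Proof of theorem \ref{thm:weights}]
The vanishing follows from Proposition \ref{prop:invariance} and Lemma \ref{lem:split}. For the inequality, suppose first that $\lk{L}$ is non-split. Specializing $t$ cannot increase the rank of the differential, so $\dim H(\lk{L};t)\geq\rk\HT(\lk{L})\geq2^{\ell-1}$.

Otherwise $\lk{L}=\lk{L}'\sqcup\lk{L}''$, where both parts have total weight zero and satisfy the hypothesis. For a disconnected diagram, the reduced complex is the tensor product of the reduced complex of $\lk{L}'$ with the unreduced complex of $\lk{L}''$. By Lemma \ref{lem:marked},
$$
\dim H(\lk{L};t)=2\dim H(\lk{L}';t')\,\dim H(\lk{L}'';t'').
$$
The result follows by induction on $\ell$.
\end{pf}

\begin{pf}[Proof of corollary \ref{cor:module}]
Put weight $1$ at each of $p$ and $q$. By Theorem \ref{thm:weights}, the homology of $d+X_q$ has dimension at least $2^{\ell-1}$. Filtering by the quantum grading gives a spectral sequence converging to this homology, one page of which is $\ker X/\operatorname{im}X$, computed on $\Khr(\lk{L})$. The dimension of that page is the number of summands isomorphic to $\F_2$.
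\end{pf}

\section{Links of small rank}

In this section Floer homology has coefficients in $\F_2$. In place of (e) we use G.~Nahm's inequality $\dim\Khr(K)\geq\dim\HFK(K;\F_2)$, \cite{Nah}.

\begin{lemma}\label{lem:next}
Let $K_n$ be obtained from a two component link $\lk{L}$ by attaching a fixed oriented band with $n$ full twists, and let $g$ be its genus. There is a constant $c$, independent of $n$, such that
$$
\dim\HFK(K_n,g-1)\geq2\dim\HFK(K_n,g)-2c.
$$
\end{lemma}

\begin{pf}
Write $G_a=\HFK(K_n,a)$. The terms of the knot Floer differential which are linear in the two basepoint variables induce maps $\Phi:G_a\to G_{a-1}$ and $\Psi:G_a\to G_{a+1}$. The quadratic terms of $\partial^2=0$ give $\Phi^2=\Psi^2=0$ and $\Phi\Psi=\Psi\Phi$. Write
$$
\mathrm{HFK}^-(K_n)\cong\F_2[v]\oplus\bigoplus_i\F_2[v]/(v^{k_i}),
$$
and let $b$ be the number of $i$ with $k_i\geq2$. The homology of one of $\Phi$ and $\Psi$ has dimension $1+2b$. By the symmetry exchanging the basepoints, so does the homology of the other.

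We claim that $b$ is bounded. Cutting the band and attaching it again gives a cobordism $K_n\to\lk{L}\to K_n$, which is the product cobordism with a tube added. Decorate it so that the $\mathbf{w}$-region is a thin strip missing the tube. The induced map is multiplication by $v$, \cite[Lemma 3.1]{JMZ}. After an isotopy of the dividing set, each component of the middle level $\lk{L}$ carries two basepoints. By the composition law, \cite{Zem}, multiplication by $v$ factors through $\mathrm{HFL}^-(\lk{L})$. So $v\cdot\mathrm{HFK}^-(K_n)$, which needs $1+b$ generators, is a subquotient of a fixed finitely generated $\F_2[v]$-module. This proves the claim. Let $c$ be a bound for $1+2b$.

Since $G_{g+1}=0$, both $\Phi(G_g)\subset G_{g-1}$ and $\Psi(G_{g-1})\subset G_g$ have dimension at least $\dim G_g-c$. Also $\Psi\Phi=\Phi\Psi=0$ on $G_g$, so $\Phi(G_g)$ lies in the kernel of $\Psi$. Adding the dimensions of the kernel and the image of $\Psi$ on $G_{g-1}$ gives the inequality.
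\end{pf}

\begin{pf}[Proof of theorem \ref{thm:small}]
The listed links have the stated ranks. Conversely, by Theorem \ref{thm:invariance}(3) the rank is even if $\ell\geq2$, and it is odd if $\ell=1$. So a link of rank $1$ or $3$ is a knot, for which $\HT$ has the same rank as $\Khr$. It is then the unknot by \cite{KM}, or a trefoil by \cite{BaS}.

By Theorem \ref{thm:rank}, a link of rank $2$ is non-split and has two components. Suppose that it is not a Hopf link, and let $\Sigma$ be as in Proposition \ref{prop:bands}. This surface has no disc components, so either $\chi(\Sigma)\leq-2$ or it is an annulus.

If $\chi(\Sigma)\leq-2$, the knots $K_n=K(2n)$ of Proposition \ref{prop:bands} have genus $g\geq2$, and $\dim\HFK(K_n,g)\geq n$. The Alexander gradings $\pm g$ and $\pm(g-1)$ are distinct. Lemma \ref{lem:next} and the symmetry of $\HFK$ give $\dim\HFK(K_n)\geq6n-4c$.

If $\Sigma$ is an annulus, then it is not a fiber surface, since it is not a Hopf band. So $S^3(\Sigma)$ is taut and is not a product, and $\SFH(S^3(\Sigma))$ has rank at least $2$, \cite[Theorem 9.7]{Ju1}. Plumb $A_n$ onto $\Sigma$ along an arc joining its two boundary components. The boundary is a genus one knot $K_n=K(2n)$, obtained from $\lk{L}$ by a band with $n$ full twists. The sutured Floer homology of the complement of a Murasugi sum is the tensor product of those of the summands, \cite[Corollary 8.8]{Ju1}. So $\dim\HFK(K_n,1)\geq2n$, and Lemma \ref{lem:next} gives $\dim\HFK(K_n)\geq8n-2c$.

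On the other hand, Theorem \ref{thm:growth} gives $\dim\Khr(K_n)=4n+O(1)$. In both cases this contradicts Nahm's inequality for large $n$.
\end{pf}

\end{document}
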